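\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newenvironment{restated}[1]
  {\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}

\newcommand{\HOL}{\mathcal{HOL}}
\newcommand{\F}{F}
\newcommand{\NF}{T^{*}}
\newcommand{\T}{T}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Ihat}{\widehat{\mathcal{I}}}
\newcommand{\mo}[1]{\llbracket #1\rrbracket}
\newcommand{\pnot}{{\sim}}
\newcommand{\nm}[1]{\mathsf{c}_{#1}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\Prog}{\mathsf{P}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Match}{\mathsf{Match}}

\title{Diagrams and Strong Equivalence for\\ Higher-Order Logic Programs: A Short Proof}
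\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Strong equivalence is the notion that justifies replacing one part of an answer
set program by another. Charalambidis, Chatziagapis, Kostopoulos and
Rondogiannis recently extended equilibrium logic to higher-order programs and
showed that, at every order, strong equivalence amounts to having the same
three-valued models. Their proof depends on a splitting lemma, a uniqueness
theorem for stratified programs, and two definability theorems. This paper gives
a short, self-contained proof that needs none of these results. We associate with
an interpretation a program of three rule schemas, its \emph{diagram}, and show by
one induction on types that the diagram has no models below the collapse of the
interpretation other than the interpretation and the collapse itself. The strong
equivalence theorem then follows, in full generality, in a few lines.
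\end{abstract}

\section{Introduction}

The equilibrium logic of \citet{Pearce97} describes answer sets as certain
minimal models in the logic of here-and-there (HT). Its best-known application is
the theorem of \citet{LPV01}: two propositional programs can replace each other
in every context, that is, they are \emph{strongly equivalent}, exactly when they
have the same HT models. The proof is short. Given an HT interpretation, one
writes its true atoms as facts and adds rules that make its weakly true atoms
imply one another. In this context the weakly true atoms can become true only all
at once, and this makes the interpretation observable through answer sets.

Answer set programming was extended to higher-order programs by \citet{BCCKPR24}.
Recently, \citet{CCKR26} gave an equilibrium semantics to the higher-order language
$\HOL$ and proved, as their main result, that the characterization of strong
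equivalence remains valid. The obstacle is that the arguments of a predicate are
now three-valued relations, which a context must somehow refer to. They overcome
it through definability. Using a splitting lemma and a least-fixpoint
construction, they show that stratified programs have unique equilibrium models.
They then construct stratified programs that capture all relations, and further
ones that define the total relations. Finally, they assemble contexts from these
programs, treating total and non-total interpretations separately. To our
knowledge, this is the only proof available so far.

But does a context have to \emph{define} the relations it refers to? To decide
whether a given interpretation is an equilibrium model, one only inspects the
interpretations below it, and all of these have the same false entries. It is
therefore enough to introduce fresh constants for the relations and to control
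them inside this small set, where negative literals have fixed values. The fresh
constants can then be handled by the same rules, and in the same induction, as the
constants of the original programs. Our contributions are the following:
\begin{itemize}
\item We introduce the \emph{diagram} of an interpretation $\I$, a finite program
      given by three rule schemas. We prove that below the collapse of $\I$ the
      diagram admits only $\I$ and the collapse as models. The proof is a single
      induction on types and uses only monotonicity.
\item We derive the strong equivalence theorem for arbitrary $\HOL$ programs.
      The derivation uses no splitting, stratification, fixpoints or definability,
      and does not distinguish total from non-total interpretations. No result of
      earlier work is assumed.
\end{itemize}
Several ingredients are borrowed. The plan of isolating an interpretation and its
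collapse comes from \citet{LPV01}. Naming all elements of a structure and recording
the atomic facts about them is Robinson's method of diagrams
\citep[see][]{Hodges93}, and names for domain elements are also customary in
quantified HT \citep{LPV07}. From \citet{CCKR26} we take, besides the semantics,
the collapse operation, the use of a distinguished weakly true atom, and the idea
of recognizing an argument by comparing collapses and applying it to representatives
of elements of smaller types. What is new is the diagram program and its analysis,
which replace their chain of auxiliary theorems.

\section{$\HOL$: The Syntax of Higher-Order Programs}\label{sec:syntax}

In this section and the next we recall the language and the semantics of
\citet{CCKR26}.

\begin{definition}
\emph{Types} are generated by the grammar $\pi ::= o \mid (\pi_1\to\pi_2)$. Each type
has a unique form $\pi_1\to\cdots\to\pi_n\to o$ with $n\geq 0$, where arrows
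associate to the right. We call $\pi_1,\ldots,\pi_n$ its \emph{argument types}.
\end{definition}

\begin{definition}
For each type there is an infinite supply of \emph{predicate constants}
$\p,\mathsf{q},\ldots$ and of \emph{predicate variables} $\R,\R_1,\ldots$
\emph{Expressions} are built from constants and variables by well-typed application.
A \emph{literal} is $\mathsf{E}$ or $\pnot\mathsf{E}$, for an expression
$\mathsf{E}$ of type $o$. A \emph{rule} has the form
\[
  \p\,\R_1\cdots\R_n \leftarrow \mathsf{L}_1,\ldots,\mathsf{L}_m,
\]
where the \emph{head} $\p\,\R_1\cdots\R_n$ has type $o$, the variables $\R_i$ are
distinct, and the \emph{body} is a list of literals. A \emph{program} is a finite
set of rules.
\end{definition}

We abbreviate $\R_1\cdots\R_n$ by $\overline{\R}$. The body of a rule may contain
variables that are absent from its head.

\section{Equilibrium Semantics and the Collapse of a Model}\label{sec:semantics}

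The set $V=\{\F,\NF,\T\}$ of truth values, in which $\NF$ is read ``weakly true'',
carries two orders. The \emph{truth order} is $\F<\NF<\T$. In the
\emph{justification order} $\preceq$, the only strict inequality is $\NF\prec\T$.
Thus $v\preceq w$ implies $v\leq w$, and two $\preceq$-comparable values are either
both $\F$ or both different from $\F$.

\begin{definition}
We set $\mo{o}=V$, and let $\mo{\pi_1\to\pi_2}$ be the set of $\preceq$-monotonic
functions from $\mo{\pi_1}$ to $\mo{\pi_2}$, with $\preceq$ defined pointwise. The
\emph{total} elements of $\mo{o}$ are $\F$ and $\T$. A function is \emph{total} if it
maps total elements to total elements.
\end{definition}

All these domains are finite. An \emph{argument tuple} for the type
$\pi=\pi_1\to\cdots\to\pi_n\to o$ is a tuple
$\bar a\in\mo{\pi_1}\times\cdots\times\mo{\pi_n}$; for $\pi=o$ there is only the
empty tuple. Relations between tuples are understood componentwise. By uncurrying,
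the elements of $\mo{\pi}$ are precisely the $\preceq$-monotonic maps from argument
tuples to $V$, and $d\preceq e$ iff $d\,\bar a\preceq e\,\bar a$ for all $\bar a$.

\begin{definition}
An \emph{interpretation} $\I$ maps every constant, and a \emph{state} $s$ maps every
variable, to an element of the domain of its type. The \emph{value} of an
expression under $\I$ and $s$ is obtained by reading application as function
application. Negation is given by $\pnot\F=\T$ and $\pnot\NF=\pnot\T=\F$, and the
value of a body is the $\leq$-minimum of the values of its literals. We call $\I$ a
\emph{model} of a program if, for each rule and each state, the value of the body is
$\leq$ the value of the head.
\end{definition}

\begin{definition}
We write $\J\preceq\I$ if $\J(\p)\preceq\I(\p)$ for all constants $\p$, and call $\I$
\emph{total} if every $\I(\p)$ is total. An \emph{equilibrium model} of a program
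$\Prog$ is a total model $\I$ of $\Prog$ such that no $\J\prec\I$ is a model of $\Prog$.
\end{definition}

We need one operation on the domains, which turns weak truth into truth.

\begin{definition}
The \emph{collapse} $\widehat d$ of $d\in\mo{\pi}$ is given by
$\widehat d\,\bar a=\F$ if $d\,\bar a=\F$, and $\widehat d\,\bar a=\T$ otherwise.
We write $d\approx e$ if $\widehat d=\widehat e$. The collapse $\Ihat$ of an
interpretation is given by $\Ihat(\p)=\widehat{\I(\p)}$.
\end{definition}

Since $d$ is monotonic, $\widehat d$ takes equal values on $\preceq$-comparable
tuples, so $\widehat d\in\mo{\pi}$. It never returns $\NF$, so it is total, and
clearly $d\preceq\widehat d$. We will use two observations:
\begin{align}
 d\preceq e \quad&\text{iff}\quad d\approx e \text{ and } e\,\bar b=\T
      \text{ whenever } d\,\bar b=\T; \label{eq:order}\\
 \bar x\approx\bar a \quad&\text{implies}\quad
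      \bigl(d\,\bar x=\F \text{ iff } d\,\bar a=\F\bigr). \label{eq:class}
\end{align}
The first restates the definition of $\preceq$. The second holds because
$d\,\bar x$ and $d\,\bar a$ are both
$\preceq d\,\widehat{a}_1\cdots\widehat{a}_n$. We also need the usual persistence
property of HT, whose proof is given in Appendix~\ref{app:semantics}.

\begin{lemma}\label{lem:persistence}
If $\I$ is a model of a program $\Prog$, then so is $\Ihat$.
\end{lemma}

\section{A Diagram Theorem for $\HOL$}\label{sec:diagram}

In this section we construct a program that isolates an interpretation and its
collapse. Fix a finite set $\Sigma$ of constants. Let $\Theta$ be the least set of
types that contains $o$ and the types of the constants in $\Sigma$, and is closed
under taking argument types. This set is finite.

\begin{definition}
For each $\pi\in\Theta$ and each $d\in\mo{\pi}$, choose a separate constant
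$\nm{d}\notin\Sigma$ of type $\pi$, the \emph{name} of $d$. Let $\Sigma^+$ be the
finite set consisting of $\Sigma$ and all names. An interpretation $\I$ is
\emph{standard} if $\I(\nm{d})=d$ for every name, and $\I(\p)$ is constantly $\F$ for
every $\p\notin\Sigma^+$.
\end{definition}

Every interpretation agrees on $\Sigma$ with a standard one. For a tuple $\bar a$ we
write $\nm{\bar a}$ for the sequence $\nm{a_1}\cdots\nm{a_n}$.

We would like to state that $\p\,\nm{\bar a}$ is equivalent to the name of its
truth value. One direction is a legal rule. The other is not, because the arguments
in a head must be variables. We therefore test these variables in the body.

\begin{definition}
Let $\bar a=(a_1,\ldots,a_n)$ be an argument tuple for $\pi\in\Theta$. Define
$g_{\bar a}\in\mo{\pi}$ by $g_{\bar a}\,\bar x=\F$ if $\bar x\approx\bar a$, and
$g_{\bar a}\,\bar x=\T$ otherwise. The list $\Match_{\bar a}(\overline{\R})$ consists of:
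\begin{itemize}
\item the \emph{guard} $\pnot(\nm{g_{\bar a}}\,\overline{\R})$, and
\item the \emph{tests} $\R_i\,\nm{\bar b}$, for all $i\in\{1,\ldots,n\}$ and all
      $\bar b$ such that $a_i\,\bar b=\T$.
\end{itemize}
\end{definition}

The map $g_{\bar a}$ is indeed monotonic: by~\eqref{eq:order}, it takes equal values
on $\preceq$-comparable tuples. All the names used exist, by the closure of $\Theta$.
The guard and the tests express the two conditions that, according
to~\eqref{eq:order}, place the values of $\overline{\R}$ above $\bar a$.

\begin{definition}
The \emph{diagram} $\D_{\I}$ of a standard interpretation $\I$ consists of the rule
\begin{equation}
  \nm{\T}\leftarrow\pnot\nm{\F} \tag{D1}\label{D1}
\end{equation}
and, for each $\p\in\Sigma^+$ and each argument tuple $\bar a$ for its type, the rules
\begin{align}
  \nm{v} &\leftarrow \p\,\nm{\bar a} \tag{D2}\label{D2}\\
  \p\,\overline{\R} &\leftarrow \nm{v},\ \Match_{\bar a}(\overline{\R}) \tag{D3}\label{D3}
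\end{align}
where $v=\I(\p)\,\bar a$.
\end{definition}

The diagram is finite, so it is a $\HOL$ program. Notice that $\p$ ranges over the
names as well as over $\Sigma$.

\begin{example}
Let $\p$ have type $o\to o$ and let $\I(\p)$ be the identity. Put $g=g_{\F}$ and
$g'=g_{\NF}=g_{\T}$. The instances of \eqref{D2} and \eqref{D3} for $\p$ are:
\[
\begin{array}{lcl@{\qquad\qquad}lcl}
 \nm{\F}  &\leftarrow& \p\,\nm{\F}  & \p\,\R &\leftarrow& \nm{\F},\ \pnot(\nm{g}\,\R)\\
 \nm{\NF} &\leftarrow& \p\,\nm{\NF} & \p\,\R &\leftarrow& \nm{\NF},\ \pnot(\nm{g'}\,\R)\\
 \nm{\T}  &\leftarrow& \p\,\nm{\T}  & \p\,\R &\leftarrow& \nm{\T},\ \pnot(\nm{g'}\,\R),\ \R
\end{array}
\]
Tests containing names appear one order higher. If the argument $a$ is the relation
$\{(\F,\F),(\NF,\T),(\T,\T)\}$, then the tests in $\Match_a(\R)$ are $\R\,\nm{\NF}$
and $\R\,\nm{\T}$.\hfill$\Box$
\end{example}

\begin{theorem}\label{thm:diagram}
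Let $\I$ be a standard interpretation. Then:
\begin{enumerate}
\item $\I$ is a model of $\D_{\I}$.
\item If $\J\preceq\Ihat$ is a model of $\D_{\I}$, then $\J=\I$ or $\J=\Ihat$.
\end{enumerate}
\end{theorem}

Intuitively, the diagram ties every entry of every relation to one of the three
atoms $\nm{\F}$, $\nm{\NF}$, $\nm{\T}$. Below $\Ihat$ the first atom is false and the
last is forced to be true, so the only freedom is whether $\nm{\NF}$ is $\NF$ or $\T$.
The rules for $\p$ do mention a name of the same type as $\p$, but only in the guard,
whose value is the same under all $\J\preceq\Ihat$. This is why a plain induction on
types suffices. The proof is given in Appendix~\ref{app:diagram}.

\section{The Strong Equivalence Theorem via Diagrams}\label{sec:strong}

\begin{definition}
Programs $\Prog_1$ and $\Prog_2$ are \emph{strongly equivalent} if the equilibrium
models of $\Prog_1\cup\Prog$ and $\Prog_2\cup\Prog$ coincide for every program $\Prog$.
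\end{definition}

Before stating the theorem, we show how a diagram separates two programs.

\begin{example}
Let $\p$ and $\mathsf{q}$ have type $o\to o$, and consider the programs
\[
 \Prog_1=\{\,\mathsf{q}\,\R\leftarrow\p\,\R,\ \R;\quad
             \mathsf{q}\,\R\leftarrow\p\,\R,\ \pnot\R\,\},
 \qquad
 \Prog_2=\{\,\mathsf{q}\,\R\leftarrow\p\,\R\,\}.
\]
Take $\Sigma=\{\p,\mathsf{q}\}$ and the standard $\I$ in which $\I(\p)$ is constantly
$\T$ and $\I(\mathsf{q})=\{(\F,\T),(\NF,\NF),(\T,\T)\}$. Then $\I$ is a model of
$\Prog_1$, but it violates $\Prog_2$ when $\R$ has the value $\NF$. Its collapse is a
model of both programs. By Lemma~\ref{lem:persistence} and Theorem~\ref{thm:diagram},
$\Ihat$ is an equilibrium model of $\Prog_2\cup\D_{\I}$ and not of
$\Prog_1\cup\D_{\I}$.\hfill$\Box$
\end{example}

The general argument uses two contexts. The diagram together with the rule
$\nm{\NF}\leftarrow\nm{\T}$ detects whether $\Ihat$ is a model of a program. Once this
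is known, the diagram alone detects whether $\I$ is a model. The proof is given in
Appendix~\ref{app:strong}.

\begin{theorem}[\citealp{CCKR26}]\label{thm:main}
Two $\HOL$ programs are strongly equivalent if and only if their sets of models are
equal.
\end{theorem}

\section{What Does the Proof Depend On?}\label{sec:discussion}

The proof uses only two properties of the programs being compared: each mentions
finitely many constants, and each satisfies Lemma~\ref{lem:persistence}. It therefore
applies to some richer languages as well. For instance, allow a head to be a possibly
empty disjunction of expressions of type $o$, each beginning with a constant, and
evaluate it by the $\leq$-maximum ($\F$ if it is empty). A disjunct that is not $\F$
under $\I$ is $\T$ under $\Ihat$, so the proof of Lemma~\ref{lem:persistence} goes
through. Hence Theorem~\ref{thm:main} also holds for programs with constraints and
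disjunctive rules of this kind, and ordinary $\HOL$ programs suffice as contexts.

Like the proof of \citet{CCKR26}, ours uses fresh constants and the finiteness of the
domains. Diagrams are not stratified, so we do not recover their definability
theorems. Those theorems are of independent interest, but the characterization of
strong equivalence does not require them. A natural next question is whether finite
contexts can play the role of diagrams when the language has an infinite domain of
individuals.

\appendix

\section{Proofs of Section~\ref{sec:semantics}}\label{app:semantics}

\begin{restated}{Lemma~\ref{lem:persistence}}
If $\I$ is a model of a program $\Prog$, then so is $\Ihat$.
\end{restated}
\begin{proof}
Fix a state. The value of an expression under $\I$ is $\preceq$ its value under
$\Ihat$. This follows by structural induction, since $f\preceq f'$ and $x\preceq x'$
give $f\,x\preceq f\,x'\preceq f'\,x'$. Hence a literal is $\F$ under $\I$ iff it is
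$\F$ under $\Ihat$. Now suppose that the body of a rule of $\Prog$ is not $\F$ under
$\Ihat$. Then it is not $\F$ under $\I$, so neither is the head $\p\,\overline{\R}$.
Therefore the head is $\T$ under $\Ihat$.
\end{proof}

\section{Proofs of Section~\ref{sec:diagram}}\label{app:diagram}

\begin{restated}{Theorem~\ref{thm:diagram}}
Let $\I$ be a standard interpretation. Then:
\begin{enumerate}
\item $\I$ is a model of $\D_{\I}$.
\item If $\J\preceq\Ihat$ is a model of $\D_{\I}$, then $\J=\I$ or $\J=\Ihat$.
\end{enumerate}
\end{restated}
\begin{proof}
\emph{Part 1.} Under $\I$, the head of \eqref{D1} is $\T$, and both sides of
\eqref{D2} have the value $v$. Consider \eqref{D3} in a state that assigns $\bar x$ to
$\overline{\R}$, so that the head has the value $\I(\p)\,\bar x$. If the body is not
$\F$, then $\I(\p)\,\bar a=v\neq\F$, and the guard gives $\bar x\approx\bar a$.
By~\eqref{eq:class}, the head is at least $\NF$. If the body is $\T$, then in addition
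$v=\T$, and the tests give $x_i\,\bar b=\T$ whenever $a_i\,\bar b=\T$.
By~\eqref{eq:order} we get $\bar a\preceq\bar x$, so the head is $\T$ by monotonicity.

\medskip\noindent
\emph{Part 2.} For $v\in V$, put $h(v)=\J(\nm{v})$. From $\J\preceq\Ihat$ we get
$h(\F)=\F$ and $h(\NF)\in\{\NF,\T\}$, and then \eqref{D1} gives $h(\T)=\T$. In
particular, $v\preceq h(v)$ for all $v$. We claim that
\begin{equation}\label{eq:claim}
  \J(\p)\,\bar a \;=\; h\bigl(\I(\p)\,\bar a\bigr)
  \qquad\text{for all $\p\in\Sigma^+$ and all $\bar a$.}
\end{equation}
We use induction on the size of the type of $\p$. Since $\I(\nm{b})=b$ and
$v\preceq h(v)$, the induction hypothesis yields
\begin{equation}\label{eq:ih}
  b\preceq\J(\nm{b})\qquad\text{for every name $\nm{b}$ whose type is smaller than that of $\p$.}
\end{equation}
This covers the names in $\nm{\bar a}$ and those in the tests of $\Match_{\bar a}$
(if $\p$ has type $o$, there are none). Let $v=\I(\p)\,\bar a$. By~\eqref{eq:ih},
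monotonicity and rule \eqref{D2},
\[
  \J(\p)\,\bar a \;\preceq\; \J(\p)\,\J(\nm{a_1})\cdots\J(\nm{a_n}) \;\leq\; h(v),
\]
and so $\J(\p)\,\bar a\leq h(v)$. For the converse, evaluate \eqref{D3} under $\J$ in a
state that assigns $\bar a$ to $\overline{\R}$. The guard is $\T$, because
$\J(\nm{g_{\bar a}})\,\bar a\preceq\Ihat(\nm{g_{\bar a}})\,\bar a=\F$. Each test
$\R_i\,\nm{\bar b}$ is $\T$, because \eqref{eq:ih} and monotonicity give
\[
  \T \;=\; a_i\,b_1\cdots b_k \;\preceq\; a_i\,\J(\nm{b_1})\cdots\J(\nm{b_k}).
\]
Thus the body has the value $h(v)$, and $h(v)\leq\J(\p)\,\bar a$. This
proves~\eqref{eq:claim}.

Outside $\Sigma^+$, both $\I$ and $\Ihat$ are constantly $\F$, and hence so is $\J$.
Therefore \eqref{eq:claim} shows that $\J=\I$ if $h(\NF)=\NF$, and $\J=\Ihat$ if
$h(\NF)=\T$.
\end{proof}

\section{Proofs of Section~\ref{sec:strong}}\label{app:strong}

\begin{restated}{Theorem~\ref{thm:main}}
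Two $\HOL$ programs are strongly equivalent if and only if their sets of models are
equal.
\end{restated}
\begin{proof}
If $\Prog_1$ and $\Prog_2$ have the same models, then so do $\Prog_1\cup\Prog$ and
$\Prog_2\cup\Prog$ for any $\Prog$, and the equilibrium models of a program are
determined by its models.

Conversely, let $\Prog_1$ and $\Prog_2$ be strongly equivalent, and let $\I$ be a model
of $\Prog_1$. By symmetry, it suffices to show that $\I$ is a model of $\Prog_2$. Let
$\Sigma$ be the set of constants occurring in $\Prog_1\cup\Prog_2$. Values outside
$\Sigma$ do not affect either program, so we may assume that $\I$ is standard. Then
$\I\prec\Ihat$, since the two differ at $\nm{\NF}$. By Theorem~\ref{thm:diagram}(1) and
Lemma~\ref{lem:persistence}, both $\I$ and $\Ihat$ are models of $\Prog_1\cup\D_{\I}$.

The rule $\nm{\NF}\leftarrow\nm{\T}$ holds in $\Ihat$ and fails in $\I$. By
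Theorem~\ref{thm:diagram}(2), $\Ihat$ is thus an equilibrium model of
$\Prog_1\cup\D_{\I}\cup\{\nm{\NF}\leftarrow\nm{\T}\}$. By strong equivalence, $\Ihat$ is
a model of $\Prog_2\cup\D_{\I}$.

Since $\I\prec\Ihat$, the total interpretation $\Ihat$ is not an equilibrium model of
$\Prog_1\cup\D_{\I}$. By strong equivalence, it is not one of $\Prog_2\cup\D_{\I}$
either, so the latter program has a model $\J\prec\Ihat$. By
Theorem~\ref{thm:diagram}(2), $\J=\I$. Hence $\I$ is a model of $\Prog_2$.
\end{proof}

\end{document}
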